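\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Fixed divisors on hyperk\"ahler orbifolds and principal polarisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a nef and big Cartier divisor on a hyperk\"ahler variety with quotient singularities. We prove that the fixed part of $|A|$ is zero or a prime divisor, and that $|kA|$ is mobile for all $k\geq 2$. The main tool is an extension of Jiang's positivity theorem to orbifolds. In the smooth case we prove that the fixed part is a principal polarisation on the fibres of a Lagrangian fibration if the dimension is at most six, or if the mobile part is a large enough multiple. For orbifolds this last statement fails in dimension four.
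\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

Mayer \cite{May72} proved that a nef and big linear system on a K3 surface has a fixed component exactly when it has degree one on the fibres of an elliptic fibration. The fixed part is then a section. Rie\ss\ \cite{Rie23} found a version of this result for hyperk\"ahler manifolds, assuming among other things a strong form of the SYZ conjecture. Agostini and H\"oring then obtained the following unconditional statement, in which $q$ is the Beauville--Bogomolov form.

\begin{theorem}[{\cite[Thm.~1.2]{AH25}}]\label{thm:AH}
On a hyperk\"ahler manifold, the fixed part $B$ of a nef and big linear system $|A|$ is reduced, and $|2A|$ is mobile. If $A$ is ample and $B\neq 0$, then $B$ is prime, $q(B)\leq 0$ and $q(A-B)=0$.
\end{theorem}

They ask for an extension to singular varieties and name two obstacles. Their proof uses Jiang's theorem \cite{Jia23} on the positivity of the Riemann--Roch polynomial, which is a theorem about manifolds. Moreover effective nonvanishing fails for Weil divisors, and the mobile part of a Cartier divisor is a priori only a Weil divisor. We overcome both obstacles for quotient singularities.

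By a \emph{hyperk\"ahler orbifold} we mean a normal projective variety with quotient singularities such that the algebra of holomorphic forms on the smooth locus is generated by a symplectic form. Singularities in codimension two are allowed. Examples are the irreducible symplectic varieties with quotient singularities, and the quotients of projective hyperk\"ahler manifolds by finite symplectic groups.

\begin{theorem}\label{thm:main}
Let $X$ be a hyperk\"ahler orbifold, and let $A$ be a nef and big Cartier divisor on $X$, with mobile part $M$ and fixed part $B$.
\begin{itemize}
\item If $B\neq 0$, then $B$ is a prime divisor, $q(M)=0$ and $q(M,B)>0$. If moreover $B$ is Cartier, then $q(B)\leq 0$.
\item For every nef and big Cartier divisor $A'$ the system $|A+A'|$ is mobile. In particular $|kA|$ is mobile for all $k\geq 2$.
\end{itemize}
\end{theorem}

One cannot allow $A$ to be a Weil divisor. On a general K3 surface $X_{66}\subset\PP(5,6,22,33)$ the only member of $|\sO(10)|$ is twice the only member of $|\sO(5)|$.

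Recall that the Riemann--Roch polynomial $P$ of $X$ is defined by $\chi(X,\sO_X(D))=P(q(D))$ for Cartier divisors $D$. The key to Theorem \ref{thm:main} is that $P$ also controls Weil divisors.

\begin{theorem}\label{thm:RR}
Let $X$ be a hyperk\"ahler orbifold of dimension $2n$. Then all the coefficients of $P$ are nonnegative, and every Weil divisor $D$ with $q(D)\geq 0$ satisfies
$$
|\chi(X,\sO_X(D))|\leq P(q(D)).
$$
If $q(D)>0$, then $\chi(X,\sO_X(D))=P(q(D))$ if and only if $D$ is Cartier.
\end{theorem}

In particular $h^0(X,\sO_X(A))\geq n+2$ for every nef and big Cartier divisor $A$.

For manifolds, the conjectures assumed by Rie\ss\ have been settled in recent preprints. The SYZ conjecture is proved in \cite{EM26,OAI26a}. The base of a Lagrangian fibration is a projective space by \cite{OAI26b} (see also \cite{Liu26}), and the pull-back of a hyperplane is primitive by \cite{KOS26}. So if $X$ is smooth and $|A|$ has a fixed divisor, then \cite{Rie23} now gives
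\begin{equation}\label{eq:dL}
A\simeq dL+B,\qquad d\geq 2,
\end{equation}
where $B$ is prime, $q(B)<0$, and $|L|$ defines a Lagrangian fibration $f:X'\to\PP^n$ on a birational model of $X$. Thus in the smooth case only the proof of Theorem \ref{thm:main} is new: it uses none of these results.

What \eqref{eq:dL} does not provide is the analogue of the fact that $B$ is a section. Agostini and H\"oring \cite[Section~1.2]{AH25} expect $B$ to be a principal polarisation on the general fibre of $f$, and they leave this open even for fourfolds. We confirm their expectation in the following cases, with no assumption on the deformation type.

\begin{theorem}\label{thm:principal}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$, and let $A$ be a nef and big divisor such that $|A|$ has a fixed divisor. Write $A\simeq dL+B$ as in \eqref{eq:dL}. Assume that
$$
n\leq 3,\qquad\text{or}\qquad n=4\text{ and $A$ is ample},\qquad\text{or}\qquad 2d\geq n+3.
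$$
Then $B$ is a principal polarisation on the general fibre of $f$, and
$$
q(L,B)=1,\qquad q(B)=-2,\qquad P(T)=\binom{T/2+n+1}{n}.
$$
\end{theorem}

Up to dimension six we obtain the exact analogue of Mayer's criterion.

\begin{corollary}\label{cor:mayer}
Let $A$ be a nef and big divisor on a hyperk\"ahler manifold $X$ of dimension at most six. Then $|A|$ has a fixed divisor if and only if $A$ is a principal polarisation on the general fibre of a Lagrangian fibration of some birational model of $X$. If this happens and $\dim X=4$, then $X$ is of $\mathrm{K3}^{[2]}$-type.
\end{corollary}

Unlike Theorem \ref{thm:main}, these two statements need smoothness.

\begin{example}\label{ex:kummer}
There is a four-dimensional hyperk\"ahler orbifold with isolated singularities and a nef and big Cartier divisor $2L+B$ with the following properties. The fixed part is $B$, the system $|L|$ defines a rational Lagrangian fibration over $\PP^2$, and $B$ has type $(1,3)$ on the general fibre. See Section \ref{sec:example}.
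\end{example}

\subsection{Strategy of proof and further research}

Jiang's proof relies on Rozansky--Witten theory. Our proof of Theorem \ref{thm:RR} is instead pointwise. Kawasaki's formula writes $\chi(X,\sO_X(D))$ as a sum of integrals over the fixed loci of the local groups, weighted by roots of unity. By the product formula for the sine, each integrand is a limit of products of Segre forms. The Segre forms of a hyperk\"ahler metric have a sign against powers of the K\"ahler form, as shown by Fu, Wang, Wang and Zheng \cite[Prop.~2.3]{FWWZ26}, and we prove the same for these products. So each integral is nonnegative, and the sum is largest when all the roots of unity are $1$.

The resulting inequality points in the right direction for the argument of \cite{Rie23,AH25} which shows that $q(M)=0$. To see that $B$ is prime, we replace the analysis of intersection numbers in \cite{AH25} by a contraction. If $B$ is not prime, one of its components can be contracted so that $M$ becomes a nef and big Weil divisor. This forces $h^0(M)=\chi(M)\leq n+1$, which is too small.

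For Theorem \ref{thm:principal} we note that a fixed divisor prescribes $d$ values of $P$. A symmetry of $P$ observed by Debarre \cite{Deb25} then leaves few possibilities. The wrong ones violate the positivity of the Segre class $c_2^2-c_4$.

We leave three questions open. We do not treat singularities other than quotient singularities. We do not determine the sign of $q(B)$ when $B$ is not Cartier. Finally, for manifolds with $n\geq 4$ and $d\leq n/2+1$ we prove that $B$ is a principal polarisation only when $(n,d)=(4,3)$.

\section{Notations and basic facts}

The base field is $\mathbb C$, and we use the language of \cite{KM98} for the minimal model program. A divisor is an integral Weil divisor, and $\simeq$ is linear equivalence. We abbreviate $h^0(D)=h^0(X,\sO_X(D))$ and $\chi(D)=\chi(X,\sO_X(D))$. The fixed part of $|D|$ is the largest effective divisor contained in all its members, and $D$ is mobile if the fixed part is zero. We use Kawamata--Viehweg vanishing, absolute and relative, for $\Q$-Cartier Weil divisors on klt varieties \cite[Thm.~1-2-5, Rem.~1-2-6]{KMM87}.

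In this section $X$ is a hyperk\"ahler orbifold of dimension $2n$, with symplectic form $\sigma$. It is $\Q$-factorial with canonical singularities, $K_X\simeq 0$, and $\chi(\sO_X)=n+1$ by Hodge symmetry. It is a primitive symplectic variety in the sense of \cite{BL22}. By \cite{Sch20} and \cite[Section~5]{BL22}, the group $H^2(X,\Z)$ carries a primitive integral quadratic form $q$, of signature $(1,h^{1,1}-1)$ on $H^{1,1}(X,\R)$, such that
\begin{equation}\label{eq:fujiki}
\alpha^{2n}=c_X\,q(\alpha)^n
\end{equation}
for a constant $c_X>0$. If we scale $\sigma$ so that $\int_X(\sigma\bar\sigma)^n=1$, then for $(1,1)$-classes
\begin{equation}\label{eq:q}
q(\alpha,\beta)=\kappa\int_X\alpha\,\beta\,(\sigma\bar\sigma)^{n-1},
\end{equation}
where $\kappa>0$ depends only on $n$ and $c_X$. Hence $q(E,E')\geq 0$ for distinct prime divisors $E,E'$. The signature gives the \emph{index theorem}: if $\alpha,\beta$ are real $(1,1)$-classes with $q(\alpha)>0$, $q(\alpha,\beta)=0$ and $\beta\neq0$, then $q(\beta)<0$.

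The Riemann--Roch polynomial $P$ exists and is invariant under locally trivial deformations \cite[Cor.~5.16]{BL22}. It has degree $n$, and $P(0)=n+1$.

\begin{definition}
A $\Q$-divisor $D$ is \emph{$q$-nef} if $q(D,E)\geq 0$ for every prime divisor $E$. A \emph{model} of $X$ is a $\Q$-factorial projective variety $X'$ with a birational map $X\dashrightarrow X'$ that is an isomorphism in codimension one.
\end{definition}

Nef divisors and mobile divisors are $q$-nef. If $D$ is $q$-nef, $E$ is prime and $c\geq0$, then $D+cE$ is $q$-nef if and only if $q(D+cE,E)\geq 0$.

\begin{fact}\label{fact:model}
A model $X'$ of $X$ is a hyperk\"ahler orbifold with the same Riemann--Roch polynomial. Taking strict transforms preserves $q$ and $h^0$.
\end{fact}

\begin{proof}
The variety $X'$ is primitive symplectic and has the same holomorphic forms as $X$. By \cite[Thm.~6.16]{BL22}, two $\Q$-factorial projective primitive symplectic varieties that are isomorphic in codimension one are locally trivial deformations of each other. So $X'$ has quotient singularities, and $c_X$ and $P$ are unchanged.

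On a common resolution, the pull-backs of a divisor $D$ and of its strict transform $D'$ differ by a divisor that is exceptional over both $X$ and $X'$. By the projection formula the integrals of $D^2$, $DD'$ and $D'^2$ against $(\sigma\bar\sigma)^{n-1}$ agree. Thus $q(D)=q(D')$ by \eqref{eq:q}. The statement on $h^0$ is clear.
\end{proof}

\begin{lemma}\label{lem:exceptional}
Let $\pi:X\to Y$ be a birational morphism onto a normal projective variety, and let $H$ be ample on $Y$. A prime divisor $E$ is $\pi$-exceptional if and only if $q(\pi^*H,E)=0$. In this case $q(E)<0$.
\end{lemma}

\begin{proof}
By \eqref{eq:fujiki} we have $(\pi^*H)^{2n-1}\cdot E=c_X\,q(\pi^*H)^{n-1}q(\pi^*H,E)$ and $q(\pi^*H)>0$. The last assertion follows from the index theorem.
\end{proof}

The next two lemmas are standard for manifolds.

\begin{lemma}\label{lem:nefmodel}
An effective $q$-nef $\Q$-divisor $N$ with $q(N)>0$ is big and semiample on some model of $X$.
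\end{lemma}

\begin{proof}
Assume first that $N$ is big, and run a $(K_X+\epsilon N)$-MMP with scaling. It terminates by \cite{BCHM10}. Suppose that a step $\pi$ contracts a divisor $E$, and consider the first such step. Then $N=\pi^*\pi_*N+cE$ with $c>0$, so $q(N,E)=c\,q(E)<0$ by Lemma \ref{lem:exceptional}. This is impossible. Hence $N$ becomes nef on a model, where it is semiample by the basepoint-free theorem. In particular $\vol(N)=c_Xq(N)^n$.

In general, apply this to $N+tH$ with $H$ ample and effective, and let $t\to0$. By continuity $\vol(N)=c_Xq(N)^n>0$, so $N$ is big.
\end{proof}

\begin{lemma}\label{lem:lower}
If $D$ is an effective Cartier divisor with $q(D)>0$, then $h^0(D)\geq P(q(D))$.
\end{lemma}

\begin{proof}
By the local Torelli theorem and the projectivity criterion of \cite{BL22}, a very general small locally trivial deformation $(X_t,D_t)$ of $(X,\sO_X(D))$ is projective of Picard number one. If $-D_t$ were ample, then $-D$ would be big by semicontinuity. So $D_t$ is ample, and $h^0(D)\geq h^0(D_t)=\chi(D_t)=\chi(D)$.
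\end{proof}

\section{The Riemann--Roch polynomial of a hyperk\"ahler orbifold}

The following lemma extends the positivity of the Segre forms of the tangent bundle \cite[Prop.~2.3]{FWWZ26}.

\begin{lemma}\label{lem:pointwise}
Let $W$ be a Euclidean space of dimension $4m$ with anticommuting orthogonal complex structures $I,J$, and let $\omega$ be the K\"ahler form of $I$. For $k=1,\dots,l$ let $R_k$ be a $2$-form on $W$, invariant under $I$ and $J$, with values in the Hermitian endomorphisms of a Hermitian space $V_k$. Then the component of top degree of
$$
e^{t\omega}\prod_{k=1}^l\det(1-iR_k)^{-1}
$$
is $p(t^2)\,\omega^{2m}/(2m)!$, where $p$ is a monic polynomial of degree $m$ with nonnegative coefficients.
\end{lemma}

\begin{proof}
Set $V=\bigoplus V_k$ and $R=\bigoplus R_k$. Let $\gamma$ be the probability measure on $V$ with density proportional to $e^{-|v|^2}$. The Gaussian formula
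$$
\det(1-iR)^{-1}=\int_V e^{i\langle Rv,v\rangle}\,d\gamma(v)
$$
is an identity of power series in the entries of $R$, so it holds for matrices of $2$-forms.

For fixed $v$, the form $\xi=\langle Rv,v\rangle$ is real, of type $(1,1)$ for $I$, and $J$-invariant. If $\mu_1,\dots,\mu_{2m}\in\R$ are its eigenvalues with respect to $\omega$, then
$$
(t\omega+\xi)^{2m}=\prod_j(t+\mu_j)\;\omega^{2m}.
$$
Since $J^*\omega=-\omega$, applying $J^*$ shows that $\prod_j(t+\mu_j)$ is even in $t$. So the eigenvalues are $\pm\lambda_1,\dots,\pm\lambda_m$, and
$$
(t\omega+i\xi)^{2m}=\prod_{j=1}^m(t^2+\lambda_j^2)\;\omega^{2m}.
$$
Now integrate over $v$.
\end{proof}

We recall Kawasaki's formula. Locally $X=U/G$, where $U$ is smooth and the finite group $G$ acts freely in codimension one. The form $\sigma$ lifts to a $G$-invariant symplectic form on $U$. The pairs $(x,(g))$, with $(g)$ a conjugacy class in the local group of $x$, form the inertia orbifold. Its finitely many connected components $Z$ are called \emph{sectors}. They are compact orbifolds whose charts are the fixed loci $U^g$, and $X$ itself is the sector with $g=1$. On a sector we have a decomposition
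$$
T_X|_Z=\bigoplus_{0\leq\theta<2\pi}V_\theta,
$$
where $g$ acts on $V_\theta$ by $e^{i\theta}$, and $V_0=T_Z$.

A Weil divisor $D$ defines an orbifold line bundle whose sheaf of invariant sections is $\sO_X(D)$. Along $Z$, the element $g$ acts on this line bundle by a root of unity $\zeta_Z(D)$. The divisor $D$ is Cartier if and only if $\zeta_Z(D)=1$ for all $Z$. The Riemann--Roch theorem of \cite{Kaw79} reads
\begin{equation}\label{eq:kawasaki}
\chi(D)=\sum_Z\zeta_Z(D)\int_Ze^{D}\,\tau_Z,\qquad
\tau_Z=\frac{\td(T_Z)}{\prod_{\theta\neq0}\det(1-e^{-i\theta}e^{-R_\theta})}.
\end{equation}
Here $R_\theta$ is $\frac{i}{2\pi}$ times the curvature of a connection on $V_\theta$. The symbol $\int_Z$ is the orbifold integral, which includes a positive weight for the generic stabiliser.

\begin{proposition}\label{prop:sector}
Let $Z$ be a sector of dimension $2m$. There is a polynomial $P_Z$ of degree exactly $m$, with nonnegative coefficients, such that $\int_Ze^\alpha\tau_Z=P_Z(q(\alpha))$ for all $\alpha\in N^1(X)_\R$.
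\end{proposition}

\begin{proof}
\emph{Step 1. Choice of the metric.}
Fix an ample class. By the orbifold Calabi--Yau theorem \cite{Cam04} it contains a Ricci-flat K\"ahler form $\omega$, and $\sigma$ is parallel by Bochner's principle. As $h^{2,0}=1$, we can rescale $\sigma$ so that $\omega$, $\operatorname{Re}\sigma$, $\operatorname{Im}\sigma$ are the K\"ahler forms of a hyperk\"ahler structure $I,J,IJ$. The curvature of such a metric is a $2$-form invariant under $I$ and $J$.

The local groups preserve the hyperk\"ahler structure. So the tangent spaces of $Z$ are stable under $I$ and $J$, and the $V_\theta$ are parallel subbundles. We use the induced connections. Then each $R_\theta$ is a $2$-form on $Z$ with Hermitian values, invariant under $I$ and $J$. Moreover $\sum_\theta\tr R_\theta=0$, since the metric is Ricci-flat.

\emph{Step 2. We show that $\int_Ze^{t\omega}\tau_Z$ is a polynomial of degree $m$ in $t^2$ with nonnegative coefficients.}
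The product formula for the sine gives, for $0<\theta<2\pi$,
\begin{align*}
\frac{x}{1-e^{-x}}&=e^{x/2}\lim_{N\to\infty}\prod_{0<|k|\leq N}\Big(1-\frac{ix}{2\pi k}\Big)^{-1},\\
\frac{1-e^{-i\theta}}{1-e^{-i\theta-x}}&=e^{x/2}\lim_{N\to\infty}\prod_{|k|\leq N}\Big(1-\frac{ix}{\theta+2\pi k}\Big)^{-1}.
\end{align*}
The convergence is uniform near $x=0$, so it holds for each Taylor coefficient. We apply these identities to the Chern roots of the $V_\theta$. The factors $e^{x/2}$ multiply to $\exp(\frac12\sum\tr R_\theta)=1$. Thus, at every point of $Z$,
$$
\tau_Z=\frac1{\delta_Z}\lim_{N\to\infty}\ \prod_\theta\prod_{\substack{|k|\leq N\\ \theta+2\pi k\neq0}}\det\Big(1-\frac{iR_\theta}{\theta+2\pi k}\Big)^{-1},
$$
where $\delta_Z=\prod_{\theta\neq0}(1-e^{-i\theta})^{\operatorname{rk}V_\theta}$. Since $g$ is symplectic of finite order, its eigenvalues come in conjugate pairs, so $\delta_Z>0$. The claim follows by applying Lemma \ref{lem:pointwise} to each finite product, passing to the limit and integrating.

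\emph{Step 3. We show that the integral depends only on $q$.}
This is a variant of Fujiki's argument \cite{Fuj87}. Consider the homogeneous polynomials $F_j(\alpha)=\int_Z\alpha^j\tau_Z$ on $N^1(X)_\R$, which do not depend on the metric. If $j$ is odd, then $F_j$ vanishes on the ample cone by Step 2, so $F_j=0$.

Let $j>0$ be even, and let $\eta$ be a real harmonic $(1,1)$-form with $q(\omega,\eta)=0$. The unit quaternions act on the harmonic $2$-forms, and this representation is a sum of trivial and adjoint representations. Each adjoint summand contributes one dimension to $H^{2,0}$. So there is only one, spanned by $\omega,\operatorname{Re}\sigma,\operatorname{Im}\sigma$. The form $\eta$ is orthogonal to it, hence $J^*\eta=\eta$.

We also have $J^*\tau_Z=\tau_Z$ and $J^*\omega^{j-1}=-\omega^{j-1}$, while $J^*$ fixes the forms of top degree on $Z$. Therefore $\int_Z\eta\,\omega^{j-1}\tau_Z=0$. So the derivative of $F_j/q^{j/2}$ at $\omega$ vanishes on $\omega^\perp$. By homogeneity it also vanishes in the direction $\omega$. As the ample class was arbitrary, $F_j$ is a constant multiple of $q^{j/2}$. Step 2 gives the sign of the constant.
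\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RR}]
By \eqref{eq:kawasaki} and Proposition \ref{prop:sector} we have
$$
\chi(D)=\sum_Z\zeta_Z(D)\,P_Z(q(D)).
$$
Taking $D$ Cartier shows that $P=\sum_ZP_Z$. The first two assertions follow, because $|\zeta_Z(D)|=1$. If $q(D)>0$, every $P_Z(q(D))$ is positive. So $\chi(D)=P(q(D))$ if and only if $\zeta_Z(D)=1$ for all $Z$.
\end{proof}

For manifolds we also need an upper bound on a coefficient of $P$.

\begin{corollary}\label{cor:segre}
Let $X$ be a projective hyperk\"ahler manifold of dimension $2n\geq4$, and write $P(T)=a_0T^n+a_1T^{n-1}+a_2T^{n-2}+\cdots$. Then
$$
3n\,a_0a_2\leq 2(n-1)\,a_1^2.
$$
\end{corollary}

\begin{proof}
By Nieper's formula \cite{Nie03} we have $\int_X\td^{1/2}e^\alpha=a_0(q(\alpha)+\mu)^n$ for some constant $\mu$. Recall that
$$
\td=1+\frac{c_2}{12}+\frac{3c_2^2-c_4}{720}+\cdots,\qquad
\td^{1/2}=1+\frac{c_2}{24}+\frac{7c_2^2-4c_4}{5760}+\cdots.
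$$
The terms in $c_2$ give $na_0\mu=a_1/2$. The next terms satisfy
$$
\frac{16}{3}\cdot\frac{7c_2^2-4c_4}{5760}-\frac{3c_2^2-c_4}{720}=\frac{c_2^2-c_4}{432}.
$$
For the tangent bundle we have $\det(1-iR)^{-1}=1+c_2+(c_2^2-c_4)+\cdots$. So $(c_2^2-c_4)\cdot\omega^{2n-4}\geq0$ by Lemma \ref{lem:pointwise}, or by \cite[Prop.~2.3]{FWWZ26}. Hence $a_2\leq\frac{16}3\binom n2a_0\mu^2$, which is the claim.
\end{proof}

\section{Base divisors on hyperk\"ahler orbifolds}

In this section $X$ is a hyperk\"ahler orbifold of dimension $2n$. By Theorem \ref{thm:RR} the polynomial $P$ is strictly increasing on $[0,\infty)$. We first turn the bound on $\chi$ into a bound on $h^0$.

\begin{proposition}\label{prop:upper}
Let $D$ be an effective $q$-nef divisor. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $q(D)>0$;
\item[(b)] there is a prime divisor $E$ with $0<q(D,E)<-q(E)$.
\end{itemize}
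Then $\sO(D)$ has no higher cohomology on some model of $X$, and $h^0(D)\leq P(q(D))$.
\end{proposition}

\begin{proof}
Since $D$ is effective and $q$-nef, we have $q(D)\geq0$. So the inequality follows from the vanishing by Fact \ref{fact:model} and Theorem \ref{thm:RR}. In case (a) the vanishing follows from Lemma \ref{lem:nefmodel} and Kawamata--Viehweg.

In case (b) set
$$
c=-\frac{q(D,E)}{q(E)}\in(0,1),\qquad N=D+cE.
$$
Then $q(N,E)=0$, so $N$ is $q$-nef, and $q(N)=q(D)+c\,q(D,E)>0$. By Lemma \ref{lem:nefmodel} we may replace $X$ by a model on which $N$ is the pull-back of an ample $\Q$-divisor under a birational morphism $X\to W$. This morphism contracts $E$ by Lemma \ref{lem:exceptional}.

Run a $(K_X+\epsilon E)$-MMP with scaling over $W$. It terminates by \cite{BCHM10}, since $X\to W$ is birational. It cannot contract a divisor other than $E$, and it must contract $E$ by the negativity lemma. After changing the model again, we obtain a divisorial contraction $\pi:X\to Y$ over $W$ with exceptional divisor $E$, such that $-E$ is $\pi$-ample.

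The variety $Y$ is $\Q$-factorial and klt, with $K_Y\simeq0$. The integral divisor $D_Y=\pi_*D$ satisfies $\pi^*D_Y=N$, so it is nef and big. Since $\lfloor N\rfloor=D$, we have $\pi_*\sO_X(D)=\sO_Y(D_Y)$. Since $D\equiv_\pi-cE$ is $\pi$-ample, we have $R^i\pi_*\sO_X(D)=0$ for $i>0$. Therefore
$$
H^i(X,\sO_X(D))=H^i(Y,\sO_Y(D_Y))=0\qquad\text{for } i>0,
$$
by Kawamata--Viehweg vanishing on $Y$.
\end{proof}

\begin{corollary}\label{cor:cartier}
Let $D$ be an effective $q$-nef Cartier divisor with $q(D)>0$. Then $h^0(D)=P(q(D))>n+1$, and $D$ is a nef and big Cartier divisor on some model of $X$.
\end{corollary}

\begin{proof}
The equality follows from Lemma \ref{lem:lower} and Proposition \ref{prop:upper}. On the model given by Lemma \ref{lem:nefmodel} we have $\chi(D)=h^0(D)=P(q(D))$. So $D$ is Cartier there by Theorem \ref{thm:RR}.
\end{proof}

\begin{setup}\label{setup}
Let $A$ be a nef and big Cartier divisor on $X$, so that $q(A)>0$ and $h^0(A)=P(q(A))>n+1$. Assume that the fixed part $B$ of $|A|$ is not zero, and write $A\simeq M+B$ with $M$ effective. Then $M$ is nonzero and mobile, hence $q$-nef. For every divisor $0\leq B'\leq B$ we have $h^0(M+B')=h^0(A)$.
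\end{setup}

The next lemma is the orbifold version of \cite[Lemma~3.2]{AH25}.

\begin{lemma}\label{lem:subdivisor}
In Setup \ref{setup}, let $0\leq B'\leq B$ be a divisor such that $D=M+B'$ is $q$-nef and $q(D)>0$. Then $B'=B$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:upper}(a) we have $P(q(A))=h^0(D)\leq P(q(D))$, so $q(A)\leq q(D)$. Set $F=B-B'$. Then
$$
0\geq q(A)-q(D)=q(A,F)+q(D,F).
$$
Both terms on the right are nonnegative, so both vanish. Hence $q(F)=q(A,F)-q(D,F)=0$. By the index theorem the effective divisor $F$ is numerically trivial, so $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $B\neq0$. Lemma \ref{lem:subdivisor} with $B'=0$ gives $q(M)=0$. By the index theorem $q(M,B)=q(M,A)>0$. Choose a component $E$ of $B$ with $q(M,E)>0$.

If $q(M+E,E)<0$, then Proposition \ref{prop:upper}(b) gives $h^0(M)\leq P(0)=n+1$. This contradicts $h^0(M)=h^0(A)>n+1$. So $M+E$ is $q$-nef, and
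$$
q(M+E)\geq q(M+E,M)=q(M,E)>0.
$$
By Lemma \ref{lem:subdivisor} we get $B=E$. If $B$ is Cartier and $q(B)>0$, then $h^0(B)>n+1$ by Corollary \ref{cor:cartier}, which is impossible for a fixed part. This proves the first statement.

Suppose now that $|A+A'|$ has a nonzero fixed part $B''$, and let $M''$ be its mobile part. By the first statement $B''$ is prime and $q(M'')=0$. Choose $D\in|A|$ and $D'\in|A'|$. Then $B''$ is a component of one of them, say of $D$. Thus $M''\simeq A'+(D-B'')$ with $D-B''$ effective, and
$$
q(M'')\geq q(M'',A')\geq q(A')>0.
$$
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:principal}}

In this section $X$ is smooth and we are in Setup \ref{setup}. By Mayer's theorem we may assume that $n\geq2$.

We first recall where \eqref{eq:dL} comes from. The divisor $M$ is nef on a smooth model $X'$ by \cite[Thm.~1.2]{MZ13}. Nef line bundles on hyperk\"ahler manifolds are semiample \cite{EM26,OAI26a}, so $M$ defines a Lagrangian fibration $f$. Its base is $\PP^n$ by \cite{OAI26b}. This is the only place where we use these three preprints, and for $n=2$ one can quote \cite[Thm.~1.3]{AH25} instead.

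A general member of $|M|$ is vertical and has no component over the discriminant. So it is the pull-back of a hypersurface of some degree $d$, as in \cite[Section~4]{AH25}. Thus $M\simeq dL$, where $L$ is the strict transform of the pull-back of a hyperplane. We set
$$
a=q(L,B)>0,\qquad Q(t)=P(2at),\qquad K(t)=\binom{t+n+1}{n}.
$$
The following lemma is close to the arguments of \cite{Rie23}.

\begin{lemma}\label{lem:values}
We have $d\geq2$, $q(B)=-2a$, and $Q(j)=K(j)$ for $j=0,\dots,d-1$. If $A$ is ample, then $d\geq3$.
\end{lemma}

\begin{proof}
Since $\binom{d+n}n=h^0(A)>n+1$, we have $d\geq2$. As $L$ is mobile, $B$ is fixed in $|jL+B|$ for $0\leq j\leq d$. So $h^0(jL+B)=\binom{j+n}n$ in this range.

If $L+B$ were $q$-nef, then $q(L+B)\geq a>0$, and Corollary \ref{cor:cartier} would give $h^0(L+B)>n+1$. Hence $q(L+B,B)<0$, that is, $a<-q(B)$. By \cite[Cor.~3.6]{Mar13} the integer $q(B)$ divides $2q(L,B)=2a$, so $q(B)=-2a$.

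For $j\geq1$ the divisor $(j+1)L+B$ is therefore $q$-nef of square $2aj$, and $h^0((j+1)L+B)=Q(j)$. Together with $Q(0)=n+1$ this gives the values of $Q$. Finally $q(A,B)=(d-2)a$, and this is positive if $A$ is ample.
\end{proof}

Let $F$ be a general fibre of $f$, and set $r=(B|_F)^n/n!=\chi(F,\sO_F(B))$. Since $Q(t)=\chi((t+1)L+B)$, the leading coefficient of $Q$ is $r/n!$. So $r$ is a positive integer, the effective divisor $B|_F$ is ample, and we have to show that $r=1$.

By \cite[Prop.~2.1]{Deb25}, which is deduced from \cite{Nie03}, there is a number $s>0$ such that
\begin{equation}\label{eq:symmetry}
Q(-s-t)=(-1)^nQ(t).
\end{equation}
Thus we can write
$$
Q(t)=\frac r{n!}\Big(t^n+\frac{ns}2\,t^{n-1}+\binom n2w\,t^{n-2}+\cdots\Big),
$$
and Corollary \ref{cor:segre} becomes
\begin{equation}\label{eq:w}
3w\leq s^2.
\end{equation}

Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. The polynomials of degree at most $n$ that satisfy \eqref{eq:symmetry} are those of the form
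$$
(t+s/2)^\varepsilon\,G\big(t(t+s)\big),\qquad\deg G\leq m.
$$
Such a polynomial is determined by its values at $0,\dots,m$. An example is $K+K^*$, where
$$
K^*(t)=(-1)^nK(-s-t)=\binom{t+s-2}{n}.
$$
If such a polynomial agrees with $K$ at $0,\dots,k$, then the $k$-th divided difference of $G$ at the points $j(j+s)$, $0\leq j\leq k$, equals
$$
\Phi_k(s)=\sum_{j=0}^k\frac{K(j)}{(j+s/2)^\varepsilon\prod_{0\leq i\leq k,\ i\neq j}(j-i)(s+i+j)}.
$$
For $k=m$ this is the coefficient of degree $m$ of $G$, and for $k=m+1$ it is zero.

\begin{lemma}\label{lem:interpolation}
Assume that $r\geq2$. If $2d\geq n+3$, or if $(n,d)$ is $(3,2)$ or $(4,3)$, then $Q=K+K^*$ and $2s\leq n+3$.
\end{lemma}

\begin{proof}
Suppose that $2d\geq n+3$, that is, $d\geq m+2$. Then $\Phi_{m+1}(s)=0$ by Lemma \ref{lem:values}. We view $\Phi_{m+1}$ as a rational function of $s$ and find all its positive zeros.

The denominator of each summand consists of $m+1+\varepsilon$ distinct factors of the product $\prod_{k=1-\varepsilon}^{2m+1+\varepsilon}(s+k)$. So the numerator of $\Phi_{m+1}$ has degree at most $m+\varepsilon$. It is not zero, because
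$$
\lim_{s\to\infty}s^{m+1+\varepsilon}\Phi_{m+1}(s)=\frac{2^\varepsilon}{(m+1)!}\binom{n+1}{n-m-1}\neq0.
$$
The value $s=n+3$ is a zero, since then $K$ itself satisfies \eqref{eq:symmetry}. The integers $2\leq s\leq m+\varepsilon$ are zeros too, since then $K^*$ vanishes at $0,\dots,m+1$, so that $K+K^*$ agrees with $K$ there. These are $m+\varepsilon$ zeros, so there are no others.

If $s=n+3$, then $Q=K$ and $r=1$, which we have excluded. In the other cases $Q=K+K^*$ and $2s\leq n+1$.

In the two remaining cases we have $d=m+1$, so $r=n!\,\Phi_m(s)$. For $n=3$ this gives
$$
r=\frac{24(3s-4)}{s(s+1)(s+2)}=2+\frac{2(s-2)(3-s)(s+8)}{s(s+1)(s+2)},
$$
and for $n=4$ it gives
$$
r=\frac{120(s-1)}{(s+1)(s+2)(s+3)}=2+\frac{2(s-2)(3-s)(s+11)}{(s+1)(s+2)(s+3)}.
$$
So $r\geq2$ forces $2\leq s\leq3$, and on this interval $r<3$. Hence $r=2$ and $s\in\{2,3\}$. Then $K^*$ vanishes at $0,\dots,m$, so $Q=K+K^*$.
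\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:principal}]
Suppose that $r\geq2$. If $n=2$, the values $Q(0)=3$ and $Q(1)=6$ give $r=6/(s+1)$ and $w=s+1$. Thus $s\leq2$, which contradicts \eqref{eq:w}.

Let $n\geq3$. By Lemma \ref{lem:values} we are in one of the cases of Lemma \ref{lem:interpolation}. So $r=2$ and
$$
n!\,Q(t)=\prod_{j=2}^{n+1}(t+j)+\prod_{j=2}^{n+1}(t+s-j).
$$
Set $e=n+3-s$. The second elementary symmetric function of $n$ numbers in arithmetic progression, with difference $1$ and mean $\mu$, is $\binom n2(\mu^2-\frac{n+1}{12})$. The two means here are $(s\pm e)/2$, so
$$
w=\frac{s^2+e^2}4-\frac{n+1}{12}.
$$
Now \eqref{eq:w} reads $3e^2\leq s^2+n+1$. But $2s\leq n+3$ implies $e\geq s$ and $e^2\geq(n+3)^2/4>n+1$. This is a contradiction.

Hence $r=1$, so $B|_F$ is a principal polarisation and $L^n\cdot B^n=n!$. For a Lagrangian fibration over $\PP^n$, this equality implies that $q(L,B)=1$ and $P(T)=\binom{T/2+n+1}n$ by \cite[Thm.~3.1]{DHMV24}. Then $q(B)=-2$ by Lemma \ref{lem:values}.
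\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mayer}]
If $|A|$ has a fixed divisor, then $A|_F\simeq B|_F$ is principal by Theorem \ref{thm:principal}. Conversely, assume that $A$ is principal on the general fibre $F$ of a Lagrangian fibration. Then every member of $|A|$ contains the unique theta divisor in $|A|_F|$, so the base locus has codimension one.

By \cite[Thm.~1.5]{DHMV24}, a hyperk\"ahler fourfold with integral classes $L,B$ such that $L^4=0$ and $L^2\cdot B^2=2$ is of $\mathrm{K3}^{[2]}$-type.
\end{proof}

\section{Construction of Example \ref{ex:kummer}}\label{sec:example}

We use one of the dual Kummer fourfolds studied by Kim \cite{Kim21}. Let $E,E'$ be elliptic curves, and let $Y\subset(E\times E')^{[3]}$ be the generalised Kummer fourfold. The projections to $E$ and $E'$ induce Lagrangian fibrations
$$
f:Y\to|3\cdot0_E|\simeq\PP^2,\qquad f':Y\to|3\cdot0_{E'}|\simeq\PP^2.
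$$
Let $L_Y$ and $L'_Y$ be the pull-backs of lines, and let $\Delta\simeq2\delta$ be the divisor of nonreduced subschemes. The classes $L_Y,L'_Y$ are isotropic and orthogonal to $\delta$, with $q(L_Y,L'_Y)=1$ and $q(\delta)=-6$. The Riemann--Roch polynomial of $Y$ is $3\binom{T/2+2}2$ by \cite{Nie03}.

Let $B_Y$ be the closure of the set of reduced subschemes in which two points have the same image in $E'$. This is a prime divisor. The nonreduced members of $|3\cdot0_{E'}|$ form the dual sextic of a plane cubic. At a general point its local equation is the square of the difference of the two colliding points, so its pull-back by $f'$ is $2B_Y+\Delta$. Therefore
$$
B_Y\simeq3L'_Y-\delta,\qquad q(B_Y)=-6,\qquad q(L_Y,B_Y)=3.
$$
For $k\geq2$ the divisor $kL_Y+B_Y$ is $q$-nef of square $6k-6$, and its Euler characteristic is $3\binom{3k-1}2$.

The group $G=E'[3]$ acts symplectically on $Y$ by translation. It preserves $B_Y$ and every fibre of $f$. An element $g\neq0$ fixes only the finitely many subschemes $\{x,x+g,x+2g\}$ with $3x=0$, and these do not lie on $B_Y$. So $X=Y/G$ is a hyperk\"ahler orbifold with isolated singularities, and $L_Y,B_Y$ descend to Cartier divisors $L,B$ on $X$.

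All sectors other than $X$ are points. By \eqref{eq:kawasaki}, the difference $\chi(X,kL+B)-\frac19\chi(Y,kL_Y+B_Y)$ thus equals $\chi(\sO_X)-\frac19\chi(\sO_Y)=\frac83$. Corollary \ref{cor:cartier} now gives
$$
h^0(X,\sO_X(kL+B))=\frac13\binom{3k-1}2+\frac83\qquad\text{for }k\geq2.
$$
For $k=2$ this is $6=h^0(2L)$, so $B$ is the fixed part of $|2L+B|$. The leading term is $\frac32k^2$, so $B$ has Euler characteristic $3$ on the general fibre of $X\to\PP^2$, that is, type $(1,3)$.

Finally, by Corollary \ref{cor:cartier} the divisor $2L+B$ is nef, big and Cartier on a model of $X$. This model is a locally trivial deformation of $X$, so its singularities are isolated.

\end{document}
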